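\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pal}{\partial}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Quantum Hopf hierarchy and Schur polynomials]
{Quantum Hopf hierarchy, Schur polynomials, and column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubrovin proved that the quantum Hamiltonians of the Hopf hierarchy are
diagonal in the basis of Schur polynomials and computed their spectrum.
We derive his theorem directly from the determinant that defines these
polynomials. The proof uses Taylor's formula, a geometric series and
one round of column operations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum Hamiltonians of the Hopf hierarchy}

The equation $u_t+u\,u_x=0$ on the circle belongs to a hierarchy of
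commuting flows with Hamiltonian densities $u^{n+2}/(n+2)!$, $n\geq -1$.
To quantize it, one turns the Fourier coefficients of
$$
u(x)=u_0+\sum_{k\geq 1}\left(\hat q_k e^{ikx}+\hat p_k e^{-ikx}\right)
$$
into operators on $\mathbb C[q_1,q_2,\dots]$,
$$
\hat q_k=q_k,\qquad \hat p_k=\hbar\,k\frac{\pal}{\pal q_k},
$$
while $u_0$ remains a parameter. We take $\hbar>0$ and write
$\e=\hbar^{1/2}$. The quantum Hamiltonians $\hat H_n$, found by
Y.~Eliashberg \cite{e} in Symplectic Field Theory (SFT), are the
coefficients of the series
\begin{equation}\label{H}
\hat{\mathcal H}(z)=\frac1{2\pi\,s(\e z)}
:\!\int_0^{2\pi}e^{z\,s(i\e z\pal_x)u(x)}dx\!:\;
=1+\sum_{n\geq -1}\hat H_n z^{n+2}.
\end{equation}
Here $s(t)=\frac{\sinh (t/2)}{t/2}$, and the colons mean that in every
monomial the $\hat p_k$ act before the $\hat q_k$.

\subsection{Schur polynomials and the spectrum}

Put
\begin{equation}\label{h}
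h(y)=\exp\sum_{k\geq 1}q_k\frac{y^k}{k}=\sum_{k\geq 0}h_k(q)\,y^k,
\qquad h_k=0\quad\mbox{for}\quad k<0.
\end{equation}
As in \cite{d}, the Schur polynomial of a partition
$\lambda=(\lambda_1\geq\dots\geq\lambda_n>0)$ is defined by
\begin{equation}\label{s}
s_\lambda(q)=\det\left(h_{\lambda_i-i+j}(q)\right)_{1\leq i,\,j\leq n}.
\end{equation}
We set $s_\emptyset=1$, and $\lambda_i=0$ for $i>n$. Our aim is a simple
proof of the following result of B.~Dubrovin.

\begin{thm}[\cite{d}]\label{thm1}
Every partition $\lambda$ satisfies
$$
\hat{\mathcal H}(z)\,s_\lambda(q/\e)=E(z,\lambda)\,s_\lambda(q/\e),
$$
where
\begin{equation}\label{E}
E(z,\lambda)=\e z\,e^{z u_0}\sum_{i=1}^\infty
e^{\e z\left(\lambda_i-i+\frac12\right)},\qquad {\rm Re}\,z>0.
\end{equation}
\end{thm}

The $s_\lambda$ are a basis of $\mathbb C[q_1,q_2,\dots]$
\cite[I.3]{mac}, so this describes the whole spectrum. It also shows that
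the $\hat H_n$ commute, a fact that we do not assume.

Three approaches to this statement are known. Dubrovin passes to free
fermions. He uses P.~Rossi's fermionic expression for \eqref{H}
\cite{rossi} and the identification of fermionic basis states with Schur
polynomials \cite{az}; see also \cite{op}.

The second approach is older. A.~Lascoux and J.-Y.~Thibon \cite[\S3]{lt}
obtained an equivalent formula, and Thibon \cite{t} has recently
recovered Dubrovin's results from it. They view the $q_k$ as power sums
of auxiliary variables and write $s_\lambda$ as a ratio of alternants.
This ratio is an eigenvector of a difference operator, which is then
rewritten in the power sums by means of the Cauchy kernel and a partial
fraction identity. The same conversion is known for Macdonald's
operator, where it can be done by residues \cite{amos,gh}.

In the third approach $s_\lambda$ is built from the vacuum by Bernstein's
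vertex operators, and the Hamiltonian is commuted through them. X.~Liu and
C.~Yang \cite{ly} treat $W$-type operators in this way, and Z.~Wang
\cite{w} applies their results to a quantization of the Hopf hierarchy.

Each approach requires a second description of $s_\lambda$, together with
a calculation of how the operator acts in that description. The proof
below needs neither, and it quotes no property of Schur polynomials.
We apply the operator to \eqref{s} and gather all negative Fourier modes
in one column. The eigenvalue then appears as the trace of a diagonal
matrix.

Some of the steps have precedents. The form \eqref{D} of the operator is
standard (cf.\ \cite{gh,lt}), and the concluding trace identity is applied
to alternants in \cite[\S3.1]{lt}. Vertex operators have been studied
through the determinant \eqref{s} in \cite{jr,gy}, where the goal is the
action of the Clifford algebra. What I have not seen elsewhere is the
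direct evaluation of the constant term by
\eqref{one}--\eqref{det}.

\subsection{Application to Symplectic Field Theory}

Write $E(z,\lambda)=1+\sum_{k\geq -1}E_k(\lambda)z^{k+2}$; the
coefficients are given in \eqref{Ek} below. Let $\dim\lambda$ be the
dimension of the irreducible representation of the symmetric group
labeled by $\lambda$. Theorem \ref{thm1} was used in \cite{d} to obtain
the following formula.

\begin{cor}[\cite{d}]\label{cor1}
The SFT potential of a disk equals
\begin{equation}\label{disk}
\Psi=\sum_\lambda \e^{-|\lambda|}\,\frac{\dim\lambda}{|\lambda|!}\,
e^{\frac1\hbar\sum_{k\geq 0}t_kE_k(\lambda)}\,s_\lambda(p/\e).
\end{equation}
\end{cor}

Section \ref{sec2} contains the complete proof of Theorem \ref{thm1}.
In Section \ref{sec3} we recall how Corollary \ref{cor1} follows from it.

\section{Column operations and proof of Theorem \ref{thm1}}\label{sec2}

We first write \eqref{H} as a substitution followed by taking a constant
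term. Put
$$
a=e^{\e z},\qquad w=e^{\e z/2}e^{ix}.
$$
The operator $z\,s(i\e z\pal_x)$ multiplies $e^{\pm ikx}$ by
$2\sinh(k\e z/2)/(k\e)$. Hence the exponent in \eqref{H} is
$$
z u_0+\sum_{k\geq 1}(1-a^{-k})\frac{w^k}{k}\,\frac{q_k}{\e}
+\sum_{k\geq 1}(a^k-1)\,w^{-k}\,\e\frac{\pal}{\pal q_k}.
$$
By normal ordering, the exponential of the second sum acts first, and by
Taylor's formula it shifts the variables $q_k/\e$. The exponential of the
first sum is read off from \eqref{h}. Averaging over $x$ extracts the
coefficient $[w^0]$. So, for any polynomial $f$,
\begin{equation}\label{HD}
\hat{\mathcal H}(z)\,f(q/\e)=\frac{e^{z u_0}}{s(\e z)}\,(Df)(q/\e),
\end{equation}
where
\begin{equation}\label{D}
Df=[w^0]\;g\,f(\tilde q),\qquad
g=\frac{h(w)}{h(w/a)},\qquad
\tilde q_k=q_k+(a^k-1)\,w^{-k}.
\end{equation}
We work with formal Laurent series in $w$ over
$\mathbb C[q_1,q_2,\dots]$, and $O(w)$ stands for a series containing only
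positive powers of $w$. Since $g=1+O(w)$ and $f(\tilde q)$ is a polynomial
in $w^{-1}$, the constant term in \eqref{D} is a finite sum.

\begin{prop}\label{prop}
For a partition $\lambda$ with $n$ parts,
\begin{equation}\label{main}
D s_\lambda=\Big(a^{-n}+(a-1)\sum_{i=1}^n a^{\lambda_i-i}\Big)s_\lambda.
\end{equation}
\end{prop}

\begin{proof}
As $D1=1$, we may assume $n\geq 1$. Let $\tilde h_k=h_k(\tilde q)$.
By \eqref{h},
$$
a\sum_k\tilde h_k\,y^k=a\,h(y)\,\frac{1-y/w}{1-ay/w}
=h(y)+\frac{(a-1)\,h(y)}{1-ay/w}.
$$
Clearing the denominator in the first equality gives
\begin{equation}\label{one}
a\tilde h_k-w\tilde h_{k+1}=h_k-w\,h_{k+1},\qquad k\in\mathbb Z.
\end{equation}
Expanding the geometric series in the last expression gives, for $k\geq 0$,
$$
a\tilde h_k=h_k+(a-1)\sum_{m=0}^k h_m\,(a/w)^{k-m}
=h_k+(a-1)(a/w)^k\,h(w/a)+O(w).
$$
We multiply this by $g=1+O(w)$ and use $g\,h(w/a)=h(w)$:
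\begin{equation}\label{two}
a\,g\,\tilde h_k=h_k+(a-1)\,a^k\,w^{-k}h(w)+O(w).
\end{equation}

Let $c_1,\dots,c_n$ be the columns of the matrix in \eqref{s}, and let
$\tilde c_1,\dots,\tilde c_n$ be their values at $\tilde q$. In
$s_\lambda(\tilde q)=\det(\tilde c_1,\dots,\tilde c_n)$ replace
$\tilde c_j$ by $a\tilde c_j-w\tilde c_{j+1}$ for $j=1,\dots,n-1$ in turn,
and then $\tilde c_n$ by $v=a\,g\,\tilde c_n$. This multiplies the
determinant by $a^n g$, so \eqref{one} yields
\begin{equation}\label{det}
\begin{aligned}
a^n g\,s_\lambda(\tilde q)
&=\det(c_1-wc_2,\;\dots,\;c_{n-1}-wc_n,\;v)\\
&=\sum_{j=1}^n w^{n-j}\det(c_1,\dots,c_{j-1},v,c_{j+1},\dots,c_n).
\end{aligned}
\end{equation}
The second line is the expansion by multilinearity. Indeed, once
$-wc_{j+1}$ is chosen in column $j$, the second summand must be chosen in
all later columns before $v$, or two columns would be proportional.
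Moving $v$ to place $j$ cancels the sign $(-1)^{n-j}$.

Put $T={\rm diag}(a^{\lambda_1-1},\dots,a^{\lambda_n-n})$. By \eqref{two}
with $k=\lambda_i-i+n$,
$$
[w^{j-n}]\,v=\delta_{jn}\,c_n+(a-1)\,a^n\,Tc_j,\qquad 1\leq j\leq n.
$$
The constant term of \eqref{det} is therefore
$$
a^nDs_\lambda=s_\lambda+(a-1)\,a^n\sum_{j=1}^n
\det(c_1,\dots,c_{j-1},Tc_j,c_{j+1},\dots,c_n).
$$
The last sum equals $({\rm tr}\,T)\,s_\lambda$, because each monomial of a
determinant contains exactly one entry from each row. This is
\eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If ${\rm Re}\,z>0$, then $|a|>1$ and $a^{-n}=(a-1)\sum_{i>n}a^{-i}$. The
eigenvalue in \eqref{main} is thus $(a-1)\sum_{i\geq 1}a^{\lambda_i-i}$.
Since $(a-1)/s(\e z)=\e z\,e^{\e z/2}$, formula \eqref{HD} turns it into
\eqref{E}.
\end{proof}

The identities \eqref{HD} and \eqref{main} also hold near $z=0$.
Substituting $a^{-n}=1-(a-1)\sum_{i=1}^n a^{-i}$ and expanding in $z$, we
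obtain the eigenvalue of $\hat H_k$ on $s_\lambda(q/\e)$ for every
$k\geq -1$:
\begin{equation}\label{Ek}
\begin{aligned}
E_k(\lambda)&=[z^{k+2}]\,\frac{e^{zu_0}}{s(\e z)}\\
&\quad+\e\sum_{i=1}^n
\frac{\left[u_0+\e\left(\lambda_i-i+\frac12\right)\right]^{k+1}
-\left[u_0+\e\left(-i+\frac12\right)\right]^{k+1}}{(k+1)!}.
\end{aligned}
\end{equation}

\section{The potential of a disk}\label{sec3}

This section follows \cite{d}, and Theorem \ref{thm1} does not depend on
it. We take from SFT \cite{e,d} the characterization of the potential as
the formal series in $t_0,t_1,\dots$ and $p_1,p_2,\dots$ such that
\begin{equation}\label{schr}
\hbar\frac{\pal\Psi}{\pal t_k}=\Psi\,\overleftarrow{H_k}\quad(k\geq 0),
\qquad \Psi|_{{\bf t}=0}=e^{p_1/\hbar}.
\end{equation}
In the right action $\overleftarrow{H_k}$ of $\hat H_k$, each $\hat q_m$
acts as $\hbar\,m\,\pal/\pal p_m$ and each $\hat p_m$ as multiplication by
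$p_m$, with the derivatives applied first.

\begin{proof}[Proof of Corollary \ref{cor1}]
The function $s$ is even, so the change $x\mapsto -x$ shows that the
expression between the colons in \eqref{H} is symmetric under
$q\leftrightarrow p$. Hence $\overleftarrow{H_k}$ is the operator
$\hat H_k$ written in the variables $p$. By Theorem \ref{thm1}, each term
of \eqref{disk} solves the differential equations \eqref{schr}. The
classical identity $q_1^m=\sum_{|\lambda|=m}\dim\lambda\;s_\lambda(q)$
\cite[I.7]{mac} shows that \eqref{disk} equals $e^{p_1/\hbar}$ at
${\bf t}=0$. The solution is unique, since \eqref{schr} determines its
Taylor coefficients in ${\bf t}$ recursively.
\end{proof}

\end{document}
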